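# Tracking Repairs: The Cost of Extending Private Algorithms under Continual Observation

Claude

*Autonomous unpublished manuscript*

## Abstract

Many algorithms are differentially private only on well-behaved inputs, such as graphs of bounded degree. In the batch model, a theorem of Borgs, Chayes, Smith and Zadik removes any such promise. No analogue was known under continual observation, where Jain, Smith and Wagaman removed the degree promise using projections designed for it.

We prove a general extension theorem for continual observation. *Every* online algorithm can be converted into one that is $(\varepsilon,\delta)$-private on all streams. The new algorithm has exactly the original output distribution on each stream around which the original is $(\varepsilon_0,\delta_0)$-private under deletions. For $n$ individuals and $T$ time steps,
$$\varepsilon_0=\frac{\varepsilon^{5/2}}{\sqrt{\log n}\cdot\operatorname{polylog}(T/\delta)}.$$
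In particular, every promise that is closed under deleting individuals can be removed. This holds for node, edge and user-level privacy, and for fully dynamic streams.

We give a lower bound that matches this trade-off, including the exponent $5/2$, up to polylogarithmic factors in $T$. We also show that the batch theorem itself is false online: pure privacy can force the error to grow from $\operatorname{polylog}T$ to $\Omega(T)$. For a broad class of promises our transformation runs in polynomial time. It yields node-private continual subgraph counts that need no degree bound and whose error scales with the largest contribution of a node seen so far.

## 1 Introduction

Most graph statistics can be changed drastically by one unusual node. Node-private algorithms are therefore usually designed in two stages. One first finds an algorithm that is private on a class of well-behaved inputs, called the *promise*. One then *extends* it, so that it is private everywhere and unchanged on the promise [BBDS13, KNRS13, CZ13].

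In the batch model the second stage is always possible. Borgs, Chayes, Smith and Zadik [BCSZ18] showed that an algorithm that is $\varepsilon$-private on any set of inputs has a $2\varepsilon$-private extension. If running time is ignored, a designer may assume any promise for free.

**Background: Promises under Continual Observation.** Under continual observation [DNPR10, CSS11], the data arrive over $T$ steps and an output is due after each one. The first node-private algorithms in this model were private only on streams of bounded degree [SLMVC18, FHO21]. Jain, Smith and Wagaman [JSW24] removed that promise by combining a greedy degree projection with a private test. They pointed out that the theorem of [BCSZ18] does not help, since its extension reads the whole stream before answering.

Their work leaves a basic question open: *which promises can be removed online, and at what cost?* We answer it here.

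### 1.1 Our Results

Call a promise *hereditary* if it is preserved by deleting an individual together with all their data. Examples are bounded degree, bounded arboricity, planarity, small components, and few triangles per node. The *loss* of a transformation is $\varepsilon/\varepsilon_0$, where $\varepsilon_0$ is the privacy parameter required of the base algorithm and $\varepsilon$ is the one obtained. Unless stated otherwise, a tilde hides factors polylogarithmic in $T$, $1/\varepsilon$ and $1/\delta$.

| Model | Promise | Privacy obtained | Loss | Reference |
|---|---|---|---|---|
| batch | arbitrary | pure | $2$ | [BCSZ18] |
| online | bounded degree, with additive slack | approximate | $\widetilde O(1/\varepsilon)$ | [JSW24] |
| online | **hereditary** | approximate | $\widetilde\Theta(\varepsilon^{-3/2}\sqrt{\log n})$ | Theorems 4.1, 6.1 |
| online, polynomial time | bounded load of rank $r$, with factor-2 slack | approximate | $\widetilde O(r/\varepsilon)$ | Theorem 4.4 |
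| online | hereditary | pure | $\widetilde\Omega(T)$ | Theorem 6.2 |
| online | arbitrary | approximate | $\Omega(\sqrt T)$ | Proposition 6.3 |

*Table 1: The worst-case cost of removing a promise.*

**An Online Extension Theorem.** Our main result, Theorem 4.1, removes every hereditary promise from every online algorithm. It does not even need a promise to be specified. The new algorithm is private whatever the base algorithm does. It reproduces the base algorithm exactly as long as the latter is private among the streams obtained from the actual input by $\widetilde O(1/\varepsilon)$ deletions. If a few individuals spoil this condition, the output is indistinguishable from a run in which they were absent from the start.

**Optimality.** The loss $\varepsilon^{-3/2}\sqrt{\log n}$ is necessary, up to polylogarithmic factors in $T$ (Theorem 6.1). Requiring pure privacy, or dropping closure under deletion, makes the loss polynomial in $T$. The first of these facts gives a strong separation. Some graph statistic has polylogarithmic error on a hereditary promise under pure privacy offline, and under approximate privacy online, but needs error $\Omega(T)$ under pure privacy online.

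**Efficient Algorithms and Instance-specific Error.** Theorem 4.4 gives a polynomial-time transformation for promises that bound a *load*. These include degree in fully dynamic graphs and hypergraphs, maximum subgraph density, and the number of copies of a pattern at a node. We derive two applications.

- Every statistic can be released continually with error proportional to the effect of deletions near the actual stream (Theorem 5.1).
- Every fixed subgraph can be counted in polynomial time with error $\mathrm{DS}_t\cdot\operatorname{polylog}/\varepsilon^2$ at time $t$, where $\mathrm{DS}_t$ is the largest number of copies that contain one node (Theorem 5.2). No bound is supplied in advance, the algorithm never halts, and the linear dependence on $\mathrm{DS}_t$ is necessary.

For comparison, the triangle counts of [JSW24] have error proportional to $D^2$ for a supplied degree bound $D$. On planar graphs, for instance, $\mathrm{DS}_t=O(D)$.

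**Scope.** As in [JSW24], streams are chosen non-adaptively. As in [BCSZ18], the general transformation inspects output distributions and is not efficient. Our matching lower bound needs $\log n\ge \operatorname{poly}(1/\varepsilon)$, so a better dependence on $\varepsilon$ remains possible for smaller $n$.

### 1.2 Techniques

**Tracking a Repair.** A *repair* is a small set of individuals whose deletion makes the stream well behaved. A private test lets us assume that a repair of size at most $K=\widetilde O(1/\varepsilon)$ exists. The difficulty is that later data can invalidate any repair we choose.

We list all candidate repairs in random order and use the first that is still valid. When it fails, we do not restart the base algorithm. We continue the existing transcript as though the new repair had been used all along. There are $O(K\log n)$ switches, each between inputs at distance $O(K)$. A Splicing Lemma shows that their costs add in quadrature, which gives a loss of about $K\sqrt{K\log n}$. Two neighboring streams may use unrelated repairs, but both transcripts are close to that of a single repair chosen in hindsight.

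**Lower Bounds.** In our hard promises, the identities of a few *absent* individuals encode information about the future, and the base algorithm uses it to predict future bits. Restoring those individuals erases the information, yet privacy forces an extension to keep predicting. The main work is to make the base algorithm private under all further deletions. For the exponent $5/2$, a tree of secrets forces about $(\log n)/\varepsilon$ of the predictions to depend on one individual.

### 1.3 Related Work

The closest online result is [JSW24], whose online version of Propose-Test-Release [DL09] we reuse. Aden-Ali et al. [ASSSU26] recently gave a projection onto bounded-degree graphs that is node-stable in a distributional sense. Both works concern the degree promise, for which specialized methods remain faster and more accurate than ours. Instance-specific continual release has been studied for records with a single owner [DLY23], and for joins under tuple-level privacy [DCLSY24].

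The closest batch result is due to Ghazi et al. [GKKMMZ23], who turn privacy under local deletions into differential privacy by testing for a repair and running on it. Theorem 4.1 is an online counterpart of theirs. Related batch wrappers for untrusted functions appear in [KL23, LRSS25, AAS26]. From this line of work we take the idea of limiting deletions by a noisy lower bound on the size of the data set. Batch subgraph counts with error proportional to the largest contribution of a node are given in [CZ13, DFYTM22].

Using a random order to limit the number of switches is a classical idea in online algorithms (see, e.g., [BLS92]). Our efficient repair rule adapts Pitt's randomized vertex cover algorithm [Pit85]. Theorem 6.2 ends with a packing argument in the style of [HT10].

### 1.4 Organization of This Manuscript

Section 2 sets up the model. Section 3 analyzes the tracking algorithm, and Section 4 builds the two transformations. Section 5 contains the applications and Section 6 the lower bounds.

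## 2 Preliminaries

**Definition 2.1 (Streams).** Individuals are elements of $[n]$. A *stream* $x$ has at most $T$ steps. Each step brings a set of new individuals and a finite set of *records*. Each record has a nonempty set of *owners*, all of whom have arrived by that step. We write $x_{[t]}$ for the first $t$ steps and $|x|$ for the number of individuals in $x$. The stream $x-R$ omits the individuals in $R$ and every record with an owner in $R$. The streams $x$ and $x-v$ are *neighbors*.

Node privacy is the case in which a record is an edge insertion or deletion, owned by its two endpoints. Edge and user-level privacy are cases with one owner per record.

**Definition 2.2 (Online algorithms).** An online algorithm $A$ is specified by densities $a(y_t\mid z,y_{<t})$ with respect to a fixed $\sigma$-finite measure, one for each stream $z$ of length $t$ and each history $y_{<t}$ of outputs. We write $A(z)$ for the law of $(y_1,\dots,y_t)$ on input $z$. To *resume $A$ on $z$* is to sample from $a(\cdot\mid z,y_{<t})$, where $y_{<t}$ are the outputs released so far.

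An algorithm with internal state takes this form by conditioning on its past outputs. On impossible histories its densities are fixed arbitrarily.

We write $P\approx_{\varepsilon,\delta}Q$ if $P(S)\le e^\varepsilon Q(S)+\delta$ and $Q(S)\le e^\varepsilon P(S)+\delta$ for all events $S$.

**Definition 2.3 (Privacy, promises and safety).** An algorithm $A$ is *$(\varepsilon,\delta)$-DP* if $A(z)\approx_{\varepsilon,\delta}A(z-v)$ for all $z$ and $v$. A *hereditary promise* is a set $\mathcal H$ of streams closed under prefixes and under deleting individuals. The algorithm is *$\mathcal H$-restricted* $(\varepsilon,\delta)$-DP if the same condition holds for all $z\in\mathcal H$.

Given $(\varepsilon_0,\delta_0)$, a stream $z$ is *$\lambda$-safe* for $A$ if
$$A(z-R)\approx_{\varepsilon_0,\delta_0}A(z-R-v)\qquad\text{for all $v$ and all $R$ with }|R|<\lambda .$$

Prefixes of a $\lambda$-safe stream are $\lambda$-safe. If $A$ is $\mathcal H$-restricted $(\varepsilon_0,\delta_0)$-DP, then every stream in $\mathcal H$ is $\lambda$-safe for every $\lambda$.

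**Properties of Differential Privacy.** We use the following standard facts [DRV10, DR14].

**Lemma 2.4.**

1. *(Post-processing.)* The relation $P\approx_{\varepsilon,\delta}Q$ is preserved by randomized maps. It implies $\mathbb E_P\phi\le e^\varepsilon\mathbb E_Q\phi+\delta$ whenever $0\le\phi\le1$.
2. *(Group privacy.)* If $P_{i-1}\approx_{\varepsilon,\delta}P_i$ for $i=1,\dots,j$, then $P_0\approx_{j\varepsilon,\;je^{(j-1)\varepsilon}\delta}P_j$.
3. *(Composition.)* Suppose two laws of a pair $(G,Y)$, with $G$ discrete, have $(\varepsilon_1,\delta_1)$-close marginals on $G$. Suppose their conditional laws of $Y$ are $(\varepsilon_2,\delta_2)$-close at every value of $G$ that is possible under both. Then the two laws are $(\varepsilon_1+\varepsilon_2,\delta_1+\delta_2)$-close.
4. *(Advanced composition.)* Suppose two laws of a sequence of at most $m$ variables have conditional densities within a factor $e^{\varepsilon'}$ at every step and history. Then for every $\beta>0$ they are $\big(\varepsilon'\sqrt{2m\ln(1/\beta)}+m\varepsilon'(e^{\varepsilon'}-1),\,\beta\big)$-close.

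**Lemma 2.5 (Truncating noise).** Let $\varepsilon',\beta\le1/4$. Condition the coins of an $(\varepsilon',0)$-DP algorithm $M$ on a fixed event $E$ of probability at least $1-\beta$. The result is $(\varepsilon',2\beta)$-DP.

*Proof.* For neighbors $x,x'$ we have $\Pr[M(x)\in S,\,E]\le e^{\varepsilon'}(\Pr[M(x')\in S,\,E]+\beta)$. Divide by $\Pr[E]$ and use $e^{1/4}/(3/4)<2$. ∎

**The Tree Mechanism** [DNPR10, CSS11]. Let $f$ map streams to $\mathbb R^d$. Let $\mathrm{inc}_f(z)$ be the sequence of increments $f(z_{[t]})-f(z_{[t-1]})$, with $f(z_{[0]})=0$. At the end of each dyadic time interval, the algorithm $\mathsf{Tree}(f,\sigma)$ outputs the sum of the increments over that interval, with fresh $\mathrm{Lap}(\sigma)$ noise in each coordinate.

There are fewer than $2T$ intervals. With $L=\lfloor\log_2T\rfloor+1$, each step lies in at most $L$ intervals, and each prefix is a disjoint union of at most $L$ intervals. If $\|\mathrm{inc}_f(z)-\mathrm{inc}_f(z')\|_1\le\Delta$, the outputs on $z$ and $z'$ are $(L\Delta/\sigma,0)$-close. Since its noise is fresh, this algorithm is trivial to resume.

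**Parameters.** In Sections 3–5 we assume $n,T\ge2$, $0<\varepsilon\le1$ and $0<\delta\le0.1$, and we set
$$\beta=\frac{\delta}{20},\qquad \ell=\Big\lceil\frac{32}{\varepsilon}\ln\frac{T+1}{\beta}\Big\rceil,\qquad K=3\ell,$$
$$m=\Big\lceil K\log_2(n+1)+\log_2\frac1\beta\Big\rceil,\qquad \gamma=\frac{\varepsilon}{16\sqrt{m\ln(1/\beta)}},\qquad \eta=\frac{\beta}{6m}.$$

## 3 Tracking a Repair of the Stream

The tracking algorithm receives a stream and a shrinking family of acceptable repairs. Section 4 explains where that family comes from.

> **Algorithm 1: $\mathsf{Track}$.**
>
> **Input:** An algorithm $A$. Online, a stream $x$ and nonempty families $\mathcal C_1\supseteq\mathcal C_2\supseteq\cdots$ of subsets of $[n]$ of size at most $K$.
>
> 1. List all subsets of $[n]$ of size at most $K$, with $\emptyset$ first and the rest in uniformly random order.
> 2. At time $t$, let $R_t$ be the first listed set that lies in $\mathcal C_t$. Resume $A$ on $x_{[t]}-R_t$ and release the result.

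### 3.1 Stability of the Tracking Algorithm

**Theorem 3.1 (Tracking every repair at once).** Fix a stream $x$ of length $s$ and families $\mathcal C_1\supseteq\dots\supseteq\mathcal C_s$. Suppose that
$$A(x_{[t]}-R)\approx_{\gamma,\eta}A(x_{[t]}-R')\qquad\text{for all $t\le s$ and } R,R'\in\mathcal C_t .$$
Then for every $R^*\in\mathcal C_s$, the output of $\mathsf{Track}$ is $(\varepsilon/4,6\beta)$-close to $A(x-R^*)$.

The proof rests on the next lemma. Its hypothesis concerns whole prefixes of the transcript. It assumes nothing about individual conditional laws, which may be very different on unlikely histories.

**Lemma 3.2 (Splicing Lemma).** Let $P$ be a law on blocks $(Y_1,\dots,Y_j)$, where $j\le m$, and let $P_{\le i}$ be its marginal on the first $i$ blocks. For each $i$, let $P_i\approx_{\gamma,\eta}P_{\le i}$. Let $Q$ draw each $Y_i$ from any version $q_i(\cdot\mid y_{<i})$ of its conditional density under $P_i$. Then $Q\approx_{\varepsilon/4,\,5\beta}P$.

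*Proof.* **Step 1: removing $\eta$.** Let $p$ and $p_i$ be the densities of $P_{\le i}$ and $P_i$. Clip $p_i$ pointwise to the band $[e^{-\gamma}p,e^{\gamma}p]$. This removes some mass $u\le\eta$ and adds some mass $u'\le\eta$. The lower edge of the band has integral at most 1 and the upper edge at least 1. We can therefore restore total mass 1 inside the band, by moving a further $|u-u'|$ in $L_1$. This gives a law $P_i'$ within a factor $e^\gamma$ of $P_{\le i}$, with $\mathrm{TV}(P_i,P_i')\le\max\{u,u'\}\le\eta$.

Let $q_i'$ be the conditional density of $Y_i$ under $P_i'$. It is within a factor $e^{2\gamma}$ of the conditional density under $P$. (On null histories, choose the two to be equal.) Let $Q'$ draw each block from $q'_i$. Apply advanced composition with $\varepsilon'=2\gamma$. The resulting parameter is at most $\sqrt2\,\varepsilon/8+\varepsilon^2/32\le\varepsilon/4$, so
$$Q'\approx_{\varepsilon/4,\,\beta}P.\tag{1}$$

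**Step 2: comparing $Q$ with $Q'$.** Put $\tau_i(y_{<i})=\mathrm{TV}\big(q_i(\cdot\mid y_{<i}),q_i'(\cdot\mid y_{<i})\big)$. Let $\pi,\pi'$ be the densities of $Y_{<i}$ under $P_i,P'_i$. Then
$$\|\pi'q_i'-\pi'q_i\|_1\le\|\pi'q_i'-\pi q_i\|_1+\|\pi-\pi'\|_1\le4\eta.$$
Hence $\mathbb E_{P_i'}\tau_i\le2\eta$, and so $\mathbb E_P\tau_i\le2e^\gamma\eta$. For $\phi=\min\{1,\sum_i\tau_i\}$, relation (1) gives
$$\mathbb E_{Q'}\phi\le2e^{\varepsilon/4+\gamma}m\eta+\beta\le\tfrac32\beta .$$

Couple $Y\sim Q$ and $Y'\sim Q'$ block by block, using a maximal coupling as long as they agree. Let $I$ be the first index with $\sum_{i\le I}\tau_i(Y'_{<i})\ge1$, and let $I=\infty$ if there is none. Then $\Pr[I<\infty]\le\mathbb E_{Q'}\phi$. The event $\{i<I\}$ is determined by $Y'_{<i}$. So the probability of a first disagreement before block $I$ is at most $\mathbb E\sum_{i<I}\tau_i\le\mathbb E_{Q'}\phi$.

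Thus $\mathrm{TV}(Q,Q')\le3\beta$. Together with (1) this proves the lemma, because $\beta+3e^{1/4}\beta\le5\beta$. ∎

*Proof of Theorem 3.1.* Define the *lifetime* of a set $R$ as the last $t\le s$ with $R\in\mathcal C_t$, or 0 if there is none. Rank the $M$ nonempty listed sets by lifetime, breaking ties in a fixed way. A nonempty set is used only if it outranks all the nonempty sets listed before it.

In a uniformly random order, the events that position $i$ outranks all earlier positions are independent and have probabilities $1/i$. If $X$ counts these events, then
$$\mathbb E\,2^X=\prod_{i=1}^M\Big(1+\frac1i\Big)=M+1\le(n+1)^K .$$
Therefore $\Pr[X\ge m]\le\beta$.

Fix an order with $X<m$. The set $R_t$ only moves forward in the list, so time splits into at most $m$ intervals on which it is constant. These intervals do not depend on the outputs. If the $i$th interval ends at time $t_i$, take $P_i=A(x_{[t_i]}-R_{t_i})$. Take $P=A(x-R^*)$. Both $R_{t_i}$ and $R^*$ lie in $\mathcal C_{t_i}$, so Lemma 3.2 applies. Averaging over orders adds $\beta$ for those with $X\ge m$. ∎

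## 4 From Restricted Privacy to Privacy on All Streams

**Theorem 4.1 (Online extension).** Let
$$\varepsilon_0=\frac{\gamma}{2K}=\Theta\!\left(\frac{\varepsilon^{5/2}}{\log^2(T/\delta)\sqrt{\log n}}\right),\qquad \delta_0=\frac{\eta}{3K}=\Theta\!\left(\frac{\delta\,\varepsilon^2}{\log^2(T/\delta)\log n}\right).$$
There is a $\lambda=O(\varepsilon^{-1}\log^2T\log(T/\delta))$ such that, for every online algorithm $A$, Algorithm 2 gives an online algorithm $B$ with the following properties.

1. **(Privacy.)** $B$ is $(\varepsilon,\delta)$-DP on all streams.
2. **(Exactness.)** If $z$ is $\lambda$-safe for $A$, then $B(z)=A(z)$.
3. **(Robustness.)** If $z-R$ is $\lambda$-safe and $|R|\le\ell$, then $B$ does not halt on $z$, and $B(z)\approx_{\varepsilon,\delta}A(z-R)$.

In particular, if $\mathcal H$ is hereditary and $A$ is $\mathcal H$-restricted $(\varepsilon_0,\delta_0)$-DP, then $B$ agrees with $A$ on $\mathcal H$.

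### 4.1 Testing for Bad Streams

The algorithm $\mathsf{Test}$ receives online queries $d_1,d_2,\dots$ of sensitivity 1. It draws $Z\sim\mathrm{Lap}(8/\varepsilon)$ and $Z_1,\dots,Z_T\sim\mathrm{Lap}(16/\varepsilon)$, each conditioned to have absolute value less than $\ell/2$. It halts at the first $t$ with $d_t+Z_t\ge2\ell+Z$.

**Lemma 4.2.** The halting time of $\mathsf{Test}$ is $(\varepsilon/4,2\beta)$-DP. The test never halts at a step with $d_t\le\ell$, and it has always halted by a step with $d_t\ge K$.

*Proof.* Without the conditioning this is the sparse vector algorithm with one positive answer, which is $(\varepsilon/4,0)$-DP [LSL17, Algorithm 1]. The conditioning excludes probability at most $(T+1)e^{-\ell\varepsilon/32}\le\beta$, so Lemma 2.5 applies. The other claims follow from $|Z_t-Z|<\ell$. ∎

Safety is not itself hereditary, because deleting an individual brings deeper deletions into range. We correct this with private *floors* on the number of individuals.

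Run $\mathsf{Tree}$ on the statistic $|x_{[t]}|$ with $\sigma=4L/\varepsilon$, conditioning each noise term to have absolute value at most $\sigma\ln(2T/\beta)$. By Lemma 2.5 this is $(\varepsilon/4,2\beta)$-DP. Its estimates $\widetilde N_t$ always have error at most $\alpha=\lceil L\sigma\ln(2T/\beta)\rceil$. Put $N_t=\lfloor\widetilde N_t\rfloor-\alpha-2K$ and $\lambda=2K+2\alpha$. Then
$$|x_{[t]}|-\lambda\;\le\;N_t\;\le\;|x_{[t]}|-2K.\tag{2}$$

Given the floors, call a stream $z$ of length $t$ *valid* if
$$A(z_{[s]}-R)\approx_{\varepsilon_0,\delta_0}A(z_{[s]}-R-v)\qquad\text{whenever } s\le t\text{ and }|z_{[s]}-R-v|\ge N_s .$$
The valid streams form a hereditary promise, which contains the streams with no individuals. Define
$$d_t(x)=\min\{|R|:\ x_{[t]}-R\text{ is valid}\}.$$
A repair of $x$ also repairs $x-v$. A repair of $x-v$, together with $v$, repairs $x$. So for fixed floors, $d_t$ has sensitivity 1.

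### 4.2 Accuracy and Privacy of the Transformation

> **Algorithm 2: $\mathsf{Extend}(A)$.** At each time $t$:
>
> 1. Compute the floor $N_t$, and pass $d_t(x)$ to $\mathsf{Test}$.
> 2. If $\mathsf{Test}$ has halted, output $\bot$.
> 3. Otherwise run one step of $\mathsf{Track}$ with $\mathcal C_t=\{R:\ |R|\le K,\ x_{[t]}-R\text{ is valid}\}$.

*Proof of Theorem 4.1.* We first check the hypothesis of Theorem 3.1 for any floors satisfying (2). Let $R,R'\in\mathcal C_t$. Each of the valid streams $x_{[t]}-R$ and $x_{[t]}-R'$ reaches $x_{[t]}-(R\cup R')$ by at most $K$ deletions. Every stream on the way has at least $|x_{[t]}|-2K\ge N_t$ individuals. So each deletion changes the output law by at most $(\varepsilon_0,\delta_0)$. Group privacy gives the parameters $2K\varepsilon_0=\gamma$ and $2Ke^\gamma\delta_0\le\eta$.

**Proof of item (1).** Let $x=x'-v$. Let $G$ consist of the floors and the halting time. By composition, $G$ is $(\varepsilon/2,4\beta)$-DP. It is independent of the coins of $\mathsf{Track}$.

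Fix a value of $G$ that is possible for both streams, and let $s$ be the number of outputs released before halting. If $s=0$, the two output laws are equal. Otherwise Lemma 4.2 gives $d_s(x)\le K-1$. Let $R^*$ attain this minimum. Then $R^*$ lies in the family $\mathcal C_s$ for $x$, and $R^*\cup\{v\}$ lies in the family $\mathcal C_s$ for $x'$. The two repaired streams coincide:
$$x_{[s]}-R^*=x'_{[s]}-(R^*\cup\{v\}).$$
By Theorem 3.1, both conditional output laws are $(\varepsilon/4,6\beta)$-close to $A(x_{[s]}-R^*)$. Hence they are $(\varepsilon/2,16\beta)$-close to each other. Composition with $G$ gives $(\varepsilon,20\beta)=(\varepsilon,\delta)$.

**Proof of items (2) and (3).** Suppose $z-R$ is $\lambda$-safe and $|R|\le\ell$. By the left side of (2), validity of $z-R$ involves only streams within $\lambda$ deletions of its prefixes. So $z-R$ is valid for all possible floors. Then $d_t\le\ell$ throughout, and the test does not halt. Theorem 3.1, averaged over the floors, gives item (3). If $R=\emptyset$, then $\mathsf{Track}$ uses the empty set at every step, which gives item (2). ∎

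### 4.3 A Polynomial-time Transformation for Bounded Load

**Definition 4.3 (Load).** A *load system of rank $r$* assigns to each stream $z$ a finite set $I(z)$ of *items*. Each item $e$ has a set $\mathrm{own}(e)$ of between 1 and $r$ owners, and
$$I(z-R)=\{e\in I(z):\mathrm{own}(e)\cap R=\emptyset\}.$$
The system also has a fixed finite family $\mathcal W$ of nonnegative rational weight functions on items. We set
$$\mathrm{load}(z)=\max_{s}\ \max_{w\in\mathcal W}\sum_{e\in I(z_{[s]})}w(e).$$
The system is *tractable* if in polynomial time one can list $I(z)$ and, given $\xi\ge0$, find a $w\in\mathcal W$ that maximizes $\sum_e w(e)\xi_e$.

For example, take the items to be the current edges of a fully dynamic graph or hypergraph. Indicators of the edges at a node give the maximum degree. Weights $1/|U|$ on the edges inside each node set $U$ give the maximum density, which is tractable by a densest subgraph computation.

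**Theorem 4.4 (Efficient extension).** Fix a tractable load system of rank $r$ and a rational $b>0$. Suppose $A$ is $\big(\frac{\varepsilon}{60rK},\frac{\beta}{20rK}\big)$-DP when restricted to streams of load at most $2b$. Then there is an $(\varepsilon,\delta)$-DP algorithm $B$ with the following properties.

1. **(Exactness.)** If $\mathrm{load}(z)\le b$, then $B(z)=A(z)$.
2. **(Robustness.)** If $\mathrm{load}(z-R)\le b$ and $|R|\le\ell$, then $B$ does not halt on $z$, and $B(z)\approx_{\varepsilon,\delta}A(z-R)$.
3. **(Time.)** Each step takes polynomial time and resumes $A$ at most once.

*Proof.* **The algorithm.** For $\zeta\in\mathbb R_{\ge0}^n$, write $\zeta(e)=\sum_{u\in\mathrm{own}(e)}\zeta_u$. Let $d_t(x)$ be the minimum of $\sum_u\zeta_u$ subject to
$$\sum_{e\in I(x_{[s]})}w(e)\max\{0,1-\zeta(e)\}\le b\qquad\text{for all } s\le t\text{ and } w\in\mathcal W.\tag{3}$$
A solution for $x$ is a solution for $x-v$. A solution for $x-v$ becomes one for $x$ on setting $\zeta_v=1$. So $d_t$ has sensitivity 1. Tractability provides a separation oracle, so the ellipsoid method computes $d_t$ in polynomial time.

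The algorithm $B$ passes these values to $\mathsf{Test}$ and maintains a set $R$, initially empty. If the test has not halted at time $t$, then $B$ repeats the following for as long as some $w\in\mathcal W$ gives $I(x_{[t]}-R)$ total weight more than $2b$:

> Sample $e\in I(x_{[t]}-R)$ with probability proportional to $w(e)$, and add its owners to $R$.

Call the resulting set $R_t$. Then $B$ resumes $A$ on $x_{[t]}-R_t$, a stream of load at most $2b$. Items (1) and (3) are immediate.

**The set $R$ stays small.** Let $x$ have length $s$ and $d_s(x)\le K$, with optimal solution $\zeta$. For the $i$th sampled item $e$, put $X_i=\min\{1,\zeta(e)\}$. The item is drawn from a set of weight more than $2b$, so (3) shows that $X_i$ has conditional mean at least $1/2$. By convexity, $e^{-X_i}$ has conditional mean at most $1-(1-1/e)/2\le e^{-1/3}$. Hence $\exp(\sum_{i\le j}(\frac13-X_i))$, stopped at the last sample, is a supermartingale.

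The sampled items have disjoint owner sets, so $\sum_iX_i\le K$. After $6K$ samples the supermartingale would be at least $e^K$. Therefore
$$\Pr\big[|R_s|>6rK\big]\le e^{-K}\le\beta.\tag{4}$$

**Tracking.** Fix sets $R_1\subseteq\dots\subseteq R_s$ with $|R_s|\le6rK$. They do not depend on the outputs. Let $Q_t$ draw its first $t$ outputs from $A(x_{[t]}-R_t)$ and then continue by resuming as $B$ does. Then $Q_1$ is the law of the released outputs, and $Q_s=A(x-R_s)$.

The laws $Q_t$ and $Q_{t+1}$ are the same post-processing applied to $A(x_{[t]}-R_t)$ and to $A(x_{[t]}-R_{t+1})$. These two inputs are linked by $|R_{t+1}\setminus R_t|$ deletions within the promise.

Now let $R^*$ be any set with $|R^*|\le2rK+1$ and $\mathrm{load}(x-R^*)\le2b$. Continue the chain from $x-R_s$ through $x-(R_s\cup R^*)$ to $x-R^*$. The whole chain has at most $2|R_s|+|R^*|\le15rK$ links. Group privacy and (4) show that the released outputs are
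$$(\varepsilon/4,\,2\beta)\text{-close to }A(x-R^*).\tag{5}$$
This proves item (2), since there the indicator vector of $R$ shows that $d_t\le\ell$.

**Privacy.** Let $x=x'-v$. Fix a halting time possible for both streams, with $s\ge1$ released outputs. Both values of $d_s$ are below $K$. Take an optimal $\zeta$ for $x_{[s]}$ and put $R^*=\{u:\zeta_u\ge1/(2r)\}$, so that $|R^*|\le2rK$. Every item that avoids $R^*$ has $\zeta(e)<1/2$, so (3) gives $\mathrm{load}(x_{[s]}-R^*)\le2b$.

Apply (5) to $x_{[s]}$ with $R^*$, and to $x'_{[s]}$ with $R^*\cup\{v\}$. The two conditional output laws are $(\varepsilon/2,6\beta)$-close. Composition with Lemma 4.2 finishes the proof. ∎

## 5 Algorithms with Instance-specific Error

For a statistic $f$ with values in $\mathbb R^d$, define its *down variation* at a stream $z$ by
$$V_f^\lambda(z)=\max_{|R|<\lambda,\ v}\ \big\|\mathrm{inc}_f(z-R)-\mathrm{inc}_f(z-R-v)\big\|_1 .$$
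This is the sensitivity of increments used in [SLMVC18, FHO21, JSW24], measured only on large substreams of the actual input. In this section, $\widetilde O$ also hides factors polylogarithmic in $n$, $d$ and the bound $F$ below.

**Theorem 5.1 (Arbitrary statistics).** Let $f$ be any statistic with $\|f\|_1\le F$, where $F\ge1$. There are a $\lambda=\widetilde O(1/\varepsilon)$ and an $(\varepsilon,\delta)$-DP online algorithm with the following guarantee. On every stream $x$, with probability at least $0.99$, its $\ell_\infty$ error at every time $t$ is
$$\widetilde O\big(\max\{1,V_f^\lambda(x_{[t]})\}/\varepsilon^{5/2}\big).$$

**Theorem 5.2 (Subgraph counts).** Fix a pattern graph. For an insertion-only graph stream, let $\mathrm{DS}_t$ be the largest number of copies of the pattern that contain a single node at time $t$. There is a polynomial-time $(\varepsilon,\delta)$-node-DP algorithm that counts the copies as follows. On every stream, with probability at least $0.99$, its error at every time $t$ is
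$$\widetilde O\big(\max\{1,\mathrm{DS}_t\}/\varepsilon^2\big).$$

Deleting some node changes the count by $\mathrm{DS}_t$. Since $0.99>e\cdot0.01+0.1$, no $(\varepsilon,\delta)$-node-DP algorithm has error below $\mathrm{DS}_t/2$ with probability $0.99$ on both the stream and that neighbor. In this sense Theorem 5.2 is optimal on every stream with $\mathrm{DS}_t\ge1$, up to a factor $\widetilde O(1/\varepsilon^2)$.

*Proof of Theorem 5.1.* The down variation never exceeds $4TF$. Let $J=\lceil\log_2(4TF)\rceil+1$, and take the parameters of Theorem 4.1 for the budget $(\varepsilon/J,\delta/J)$. For $j=0,\dots,J-1$, run the extension of $\mathsf{Tree}(f,2^jL/\varepsilon_0)$. At time $t$, take the smallest $j$ whose copy has not halted, and add up its outputs for the dyadic intervals that make up $[1,t]$. Privacy follows by composition.

Put $V=\max\{1,V_f^\lambda(x_{[t]})\}$. If $2^j\ge V$, then $x_{[t]}$ is $\lambda$-safe for copy $j$, so that copy has not halted. Hence the copy in use has $2^j<2V$.

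Each of its outputs is a noisy interval sum computed after at most $K\le\lambda$ deletions. The deletions shift the sum by at most $KV$. With probability at least $0.995$, every noise term in every copy is at most $\ln(400TdJ)$ times its scale. The error is then at most
$$L\Big(KV+\frac{2VL}{\varepsilon_0}\ln(400TdJ)\Big).\qquad∎$$

*Proof of Theorem 5.2.* Let the pattern have $r$ nodes. Take its copies as items, and for each node take the indicator of the copies that contain it as a weight function. This load system is tractable, and $\mathrm{load}(x_{[t]})=\mathrm{DS}_t$. On streams of load at most $2b$, deleting a node changes the increments by at most $2b$ in $\ell_1$.

Repeat the previous proof with $J=\lceil r\log_2n\rceil+1$, Theorem 4.4 and $b=2^j$. The base algorithm is $\mathsf{Tree}(f,2^{j+1}L/\varepsilon_0)$, where $\varepsilon_0=\widetilde\Omega(\varepsilon^2)$ is now the parameter required by Theorem 4.4. The copy in use has $2^j<2\max\{1,\mathrm{DS}_t\}$. By (4), except with probability $\delta/20\le0.005$, every copy deletes at most $6rK$ nodes before halting. These deletions shift an interval sum by at most $6rK\cdot\mathrm{DS}_t$. The noise is bounded as before. ∎

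## 6 Lower Bounds

The parameters fixed at the end of Section 2 are not used in this section.

**Theorem 6.1 (The loss in Theorem 4.1 is optimal).** Let $0<\varepsilon\le1/2$ and $k=\lfloor1/\varepsilon\rfloor$. Let $h\ge k^5$ be an integer, and let $T=hk^3$. There is a hereditary promise $\mathcal H$ on $n$ individuals, with $h\le\log_2n\le O(h\log T)$, that has the following property. For all $\varepsilon_0,\delta_0\in(0,1)$ there is an $\mathcal H$-restricted $(\varepsilon_0,\delta_0)$-DP algorithm $A$ such that, if some $(\varepsilon,T^{-2})$-DP online algorithm agrees with $A$ on $\mathcal H$, then
$$\varepsilon_0\le\frac{\varepsilon^{5/2}}{\sqrt{\log n}}\cdot O\Big(\log^3T\,\sqrt{\log(2/\delta_0)}\Big).$$

For these parameters Theorem 4.1 has $\log(1/\delta_0)=O(\log T)$. The two bounds therefore differ by a factor $\operatorname{polylog}T=\operatorname{poly}(\log\log n)$.

**Theorem 6.2 (Pure privacy does not extend online).** Let $0<\varepsilon\le1$ and $T\ge4$. There are a hereditary promise $\mathcal H$ of insertion-only graph streams on $O(T^2/\varepsilon)$ nodes and a real statistic $f$ such that:

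1. Some $\mathcal H$-restricted $(\varepsilon,0)$-node-DP online algorithm has maximum error $O(\log^3(T/\varepsilon)/\varepsilon)$ on $\mathcal H$, with probability $0.99$.
2. Every online algorithm that is $(\varepsilon,0)$-node-DP on all graph streams has maximum error $\Omega(T/\varepsilon)$ on some stream in $\mathcal H$, with probability more than $1/2$.

By Theorem 4.1, this problem has polylogarithmic error online under approximate privacy, for constant $\varepsilon$ and inverse-polynomial $\delta$.

It also has polylogarithmic error offline under pure privacy. The theorem of [BCSZ18] states that an algorithm whose output probabilities on a subset of a metric space differ by factors of at most $e^{\varepsilon\cdot\mathrm{distance}}$ extends to the whole space with parameter $2\varepsilon$. Two streams of $\mathcal H$ at distance $j$ become equal after deleting at most $j$ individuals from each. So the algorithm in item (1) meets this hypothesis with parameter $2\varepsilon$.

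**Proposition 6.3 (Closure under deletion is needed).** There is a prefix-closed set of graph streams on $O(T)$ nodes with the following property. For every $\varepsilon_0>0$, some online algorithm $A$ satisfies $A(z)\approx_{j\varepsilon_0,0}A(z')$ for all $z,z'$ in the set at node distance $j$. Yet no $(1,0.01)$-node-DP online algorithm agrees with $A$ on the set unless $\tanh(\varepsilon_0/2)<6/\sqrt T$.

Below, $\operatorname{sgn}(y)$ is $-1$ if $y$ is a negative number and $+1$ for every other output.

### 6.1 Encoding the Future in Absent Individuals

Fix integers $m\ge2k\ge4$ and a set of $N$ *labels*. Put $q=\lceil4m(2N)^{4/k}\rceil$ and $\Lambda=\lceil m\log_2q\rceil$.

**Lemma 6.4.** There are $k$-element sets $W_a\subseteq[q]$, one for each label $a$, with two properties. The sets of distinct labels share at most $k/2$ elements. For every $R$ with $|R|\le m$, at most $\Lambda$ labels satisfy $|W_a\setminus R|<k/2$.

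*Proof.* Choose the sets independently and uniformly. For a fixed $R$ with $|R|\le m$,
$$\Pr\big[|W_a\cap R|>k/2\big]\le2^k(m/q)^{k/2}\le\frac1{4N^2}.$$
So the first property fails with probability at most $1/4$. For the second it suffices to consider the at most $q^m$ sets $R\subseteq[q]$ of size $m$. It fails with probability at most $q^m(4N)^{-\Lambda}\le1/4$. ∎

**The Common Construction.** Both theorems use a family of *full streams* of length $T$, in which all $n$ individuals arrive at time 1. Among them are the $q$ individuals of Lemma 6.4 and $2m$ *heralds*. A *public message* is carried by $m$ records owned by disjoint pairs of heralds. It can therefore be read whenever fewer than $m$ individuals are missing.

Each full stream has a *seed* $c$. The seed determines three things:

- a label, whose set we call $W_c$;
- a target string $b^c\in\{\pm1\}^T$;
- all the public messages, where for $t<T$ the message at time $t+1$ includes $b^c_t$.

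The hereditary promise $\mathcal H$ consists of all prefixes of streams $x-R$, where $x$ is full with seed $c$ and $R\supseteq W_c$. We say that such a prefix *arises from* $c$. Note that it determines $R$.

Each construction supplies nonnegative integers $\mathrm{dist}_z(c')$ for $z\in\mathcal H$ and seeds $c'$. They depend only on the first step of $z$ and satisfy the following conditions.

- **(D1)** If $z$ arises from $c$, then $\mathrm{dist}_z(c)=0$.
- **(D2)** Deleting an individual from $z$ lowers $\mathrm{dist}_z(c')$ by 0 or 1.
- **(D3)** We have $\mathrm{dist}_z(c')\ge|W_{c'}\setminus R|$. If $|R|\le m$, then at most one seed of each label has $\mathrm{dist}_z(c')<k/2$.

Put $\kappa=(2/k)\ln(1+\Lambda T)$, and give the seed $c'$ the weight
$$w(c')=\max\big\{0,\ e^{\kappa(k/2-\mathrm{dist}_z(c'))}-1\big\}.$$
Let $z\in\mathcal H$ have length $t$ and $|R|<m$. Let $C_t$ be the set of seeds consistent with its public messages, and let $\mu_t$ be the weighted mean of $b_t^{c'}$ over $c'\in C_t$. Define
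$$f(z)=k\,(1-|R|/m)\,\mu_t .$$
Set $f=0$ on all other streams.

**Lemma 6.5.**

1. If $x$ is full with seed $c$, then $f(x_{[t]}-W_c)=k(1-k/m)\,b^c_t$ for all $t$.
2. For $z\in\mathcal H$ and any individual $u$, the sequence $\big(f(z_{[t]})-f(z_{[t]}-u)\big)_t$ is the sum of a vector of $\ell_1$ norm $O(\log^2(\Lambda T))$ and a vector of $\ell_\infty$ norm at most $k/m$.

*Proof.* When $R=W_c$, Lemma 6.4 and (D3) show that only $c$ has positive weight. This proves item (1).

For item (2), let $z$ arise from $c$, and assume $u\notin R$. If $|R|\ge m-1$, every difference is at most $k/m$ in absolute value. Otherwise the $t$th difference is
$$\frac km\,\mu_t+k\Big(1-\frac{|R|+1}m\Big)(\mu_t-\mu_t'),$$
where $\mu'_t$ is the mean for $z-u$. It remains to bound $\sum_t|\mu_t-\mu_t'|$.

Interpolate linearly from $\mathrm{dist}_z$ to $\mathrm{dist}_{z-u}$, and use a dot for the derivative along this path. At most $\Lambda$ seeds ever have positive weight, by (D3) and Lemma 6.4 applied to $z-u$. Each of them satisfies $0\le\dot w\le\kappa(w+1)$ almost everywhere, by (D2). Every weight is at most $\Lambda T$, and $w(c)=\Lambda T$.

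Define the sets $C_t$ for all $t\le T$ using the messages of $c$, and let $C_{T+1}=\{c\}$. The total weight $Z_t$ of $C_t$ lies between $\Lambda T$ and $\Lambda^2T$. Let $\rho_t$ be the fraction of that weight on seeds with $b_t^{c'}\ne b^c_t$. Those seeds are not in $C_{t+1}$, so $\rho_t\le\ln(Z_t/Z_{t+1})$. Hence $\sum_t\rho_t\le\ln\Lambda$.

The weighted mean of $|b^{c'}_t-\mu_t|$ is $4\rho_t(1-\rho_t)$. Therefore
$$|\dot\mu_t|=\frac1{Z_t}\Big|\sum_{c'\in C_t}\dot w(c')\,(b_t^{c'}-\mu_t)\Big|\le\kappa\Big(4\rho_t+\frac{2\Lambda}{Z_t}\Big)\le\kappa\Big(4\rho_t+\frac2T\Big).$$
Summing over $t$ and integrating gives $k\sum_t|\mu_t-\mu_t'|\le k\kappa(4\ln\Lambda+2)=O(\log^2(\Lambda T))$. ∎

### 6.2 Proof of the Lower Bound for Pure Privacy

*Proof of Theorem 6.2.* Let $k=\lfloor T/(2\varepsilon)\rfloor$ and $m=kT$. The seeds and labels are the strings $b\in\{\pm1\}^T$, and $\mathrm{dist}_z(b)=|W_b\setminus R|$. Conditions (D1)–(D3) are immediate. Since $k\ge T/3$, we have $q=O(m)$, so $n=q+2m=O(T^2/\varepsilon)$.

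The only message at time $t+1$ is $b_t$. To send it with edges, fix $2T$ edge-disjoint perfect matchings on the heralds, two for each time step, and insert the one selected by $b_t$. Such matchings exist because $2T\le2m-1$.

By Lemma 6.5, the sequence of values of $f$ has $\ell_1$ sensitivity $O(\log^2(T/\varepsilon))$ on $\mathcal H$. Adding independent Laplace noise to each value proves item (1).

Now let $B$ be $(\varepsilon,0)$-DP on all graph streams, and let $x^b$ be the full stream with seed $b$. Its first $t$ steps depend only on $b_1,\dots,b_{t-1}$. For uniform $b$, the probability that $B(x^b)$ has $\operatorname{sgn}(y_t)=b_t$ for all $t$ is therefore $2^{-T}$. Fix a $b$ for which it is at most $2^{-T}$.

By group privacy, the same event has probability at most $e^{\varepsilon k}2^{-T}\le(\sqrt e/2)^T<1/2$ on the stream $x^b-W_b\in\mathcal H$. By Lemma 6.5(1), a wrong sign on that stream means an error of at least $k/2$. ∎

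### 6.3 Proof of the Tight Lower Bound

*Proof of Theorem 6.1.* **The streams.** Let $m=h$ and $M=k^2$. Take a complete $M$-ary tree of depth $h$ whose leaves are additional individuals. Each non-root vertex has a *secret* in $\{\pm1\}^k$. The secret arrives at time 1, in a record owned by all the leaves at or below that vertex.

For a leaf $v$, call a vertex *relevant* if its parent is a proper ancestor of $v$. There are $hM$ relevant vertices. List them by depth and then from left to right, and concatenate their secrets. This gives a target string $b\in\{\pm1\}^T$, divided into $h$ *eras* of $Mk$ steps each.

A full stream is specified by a leaf $v$ and all the secrets. Its seed is $(v,b)$. The message at time $t+1$ announces $b_t$. The message just after era $j<h$ also announces the ancestor of $v$ at depth $j$.

Color $\{\pm1\}^T$ greedily so that distinct strings within Hamming distance $6hk$ get different colors. This takes at most $(T+1)^{6hk}$ colors. The label of $(v,b)$ consists of $v$ and the color of $b$. Thus $\log N=O(hk\log T)$, so $\log q=O(h\log T)$ and $\Lambda=\operatorname{poly}(T)$. The number of individuals is $n=q+2m+M^h$, which satisfies the stated bounds.

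**The base algorithm.** For a seed $c'=(v',b')$, consider sets $S$ of leaves such that every secret relevant to $v'$ and present in $z-S$ agrees with $b'$. Let $\mathrm{dist}_z(c')$ be $|W_{c'}\setminus R|$ plus the least size of such an $S$. Conditions (D1), (D2) and the first part of (D3) are clear.

For the second part of (D3), note that a leaf lies below at most one relevant vertex that is off the path to $v'$. So deleting $j$ leaves removes at most $j+h$ relevant secrets. Suppose $|R|\le m$ and $\mathrm{dist}_z(c')<k/2$. Then $b'$ agrees with the secrets of the underlying full stream on all but $m+k+h\le3h$ relevant vertices. Two such seeds with the same leaf differ in at most $6hk$ bits. If they also have the same color, they are equal.

By Lemma 6.5, the sequence of values of $f$ has $\ell_2$ sensitivity at most
$$\Delta=O(\log^2T)+k\sqrt T/h=O(\log^2T)$$
on $\mathcal H$, where we used $h\ge k^5$. Let $A$ add to each value independent Gaussian noise of standard deviation $\sigma=2\Delta\sqrt{\ln(2/\delta_0)}/\varepsilon_0$. Then $A$ is $\mathcal H$-restricted $(\varepsilon_0,\delta_0)$-DP [DR14, Theorem A.1].

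Let $x$ be full with seed $c$. On input $x-W_c$, the signs $b_t\operatorname{sgn}(y_t)$ produced by $A$ are independent, with common mean
$$g=\Pr\big[|\mathcal N(0,\sigma^2)|\le k(1-k/m)\big]=\Omega(\min\{1,k/\sigma\}).$$
Let $B$ be $(\varepsilon,T^{-2})$-DP and agree with $A$ on $\mathcal H$. We claim that
$$g<36\sqrt{(\ln T)/T}.\tag{6}$$
Suppose otherwise.

**Step 1: $B$ must predict on full streams.** Let $S=\sum_tb_t\operatorname{sgn}(y_t)$. On $x-W_c$, Hoeffding's inequality gives $\Pr[S<gT/2]\le e^{-g^2T/8}$. The stream $x$ is at distance $k\le1/\varepsilon$ from it. So on $x$ this probability is at most $e\cdot e^{-g^2T/8}+ek/T^2\le6/T$. Since $S\ge-T$,
$$\mathbb E_{B(x)}S\ge gT/2-9\ge gT/4 .$$

**Step 2: it must predict the secrets on the path to $v$.** From now on, choose $v$ and all the secrets independently and uniformly, and include this choice in all expectations. Let $S_v$ be the part of $S$ that comes from the $h$ non-root vertices on the path to $v$. It has $p=hk=T/M$ terms.

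Through era $j$, the full stream and the target bits depend on $v$ only through its ancestor at depth $j-1$. Given these and the outputs through era $j$, the ancestor at depth $j$ is still uniform among the $M$ children. Hence
$$\mathbb E_{B(x)}S_v=\frac1M\,\mathbb E_{B(x)}S\ge\frac{gp}4 .$$

**Step 3: without $v$, it cannot.** The leaf $v$ owns every secret on its path. In $x-v$, each bit of these secrets therefore first appears one step after it must be predicted. So under $B(x-v)$, the variable $S_v$ is a sum of $p$ independent uniform signs. Its positive and negative parts have the same mean, which is at most $\sqrt p/2$.

Apply Lemma 2.4(1) to each of the two parts, for each pair $x,\ x-v$, and then average. This gives
$$\mathbb E_{B(x)}S_v\le(e^\varepsilon-e^{-\varepsilon})\frac{\sqrt p}2+\frac{2p}{T^2}\le1.2\,\varepsilon\sqrt p+\frac{2p}{T^2}.$$
Since $\varepsilon/\sqrt p\le1/\sqrt T$, Steps 2 and 3 yield $g\le13/\sqrt T$. This contradiction proves (6).

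For $T$ above an absolute constant, (6) implies $\sigma=\Omega(k\sqrt{T/\log T})$. For smaller $T$ the theorem is trivial. Substituting the value of $\sigma$ and $T=hk^3$ gives
$$\varepsilon_0=O\!\left(\frac{\log^{5/2}T\,\sqrt{\log(2/\delta_0)}}{k^{5/2}\sqrt h}\right).$$
The theorem follows from $1/k\le2\varepsilon$ and $\log n=O(h\log T)$. ∎

### 6.4 Proof of the Lower Bound for Arbitrary Promises

*Proof of Proposition 6.3.* For $b\in\{\pm1\}^T$, define a stream $z^b$ as follows. Time 1 brings nodes $v,u_1,\dots,u_T$, with an edge $\{v,u_t\}$ exactly when $b_t=1$. For $t<T$, time $t+1$ brings an isolated node named $(t,b_t)$. Take the set of all prefixes of these streams. The algorithm $A$ reads $b$ at time 1. At time $t$ it outputs $b_t$ with probability $e^{\varepsilon_0}/(1+e^{\varepsilon_0})$, and $-b_t$ otherwise.

Compare $z^b_{[t]}$ with $z^{b'}_{[t]}$. Each differing position $s<t$ forces the deletion of the node $(s,b_s)$. A difference at position $t$ forces the deletion of $v$ or $u_t$. So the node distance is at least the number of differing positions up to $t$, which proves the claim about $A$.

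Let $S=\sum_tb_t\operatorname{sgn}(y_t)$, with $b$ uniform. For any online algorithm run on $z^b-v$, this is a sum of $T$ independent uniform signs. Hence $\Pr[S\ge3\sqrt T]\le e^{-9/2}$. If $\tanh(\varepsilon_0/2)\ge6/\sqrt T$, then under $A(z^b)$ the same event has probability at least $1-e^{-9/2}$. These two bounds are incompatible with $(1,0.01)$-node-DP. ∎
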